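\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}

\title[Sharp Gevrey estimates for parabolic manifolds]{Sharp Gevrey estimates for one dimensional parabolic manifolds and divergence of the manifolds of infinity}
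\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal exponential constant in the Gevrey estimates for one dimensional parabolic invariant manifolds of analytic maps, and we obtain lower bounds in celestial mechanics. The manifolds of the parabolic infinity are precisely $1/3$-Gevrey in the Sitnikov problem, for every eccentricity in $(0,1)$, and in the restricted planar three body problem, for every mass ratio. This proves a conjecture of Baldom\'a, Fontich and Mart\'{\i}n. In the Sitnikov and circular problems we cover every periodic orbit at infinity and compute the exact growth rate of the coefficients. In the elliptic problem we cover every eccentricity and all periodic orbits outside a proper analytic subset.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be an analytic map with a fixed point at which the linearization has the eigenvalue $1$. An invariant curve tangent to a corresponding eigendirection is called \emph{parabolic}. It can be sought as a graph, or as the image of a parameterization $K$ solving
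\begin{equation}\label{eq:inv}
F\circ K=K\circ R,
\end{equation}
where $R$ describes the dynamics on the curve. The Taylor series of such a curve at the fixed point may diverge, and one would like to know how fast its coefficients grow.

The existence of these curves goes back to McGehee \cite{McG}, who was motivated by the orbits that escape to infinity with zero limit velocity in the three body problem. Baldom\'a and Haro \cite{BH} obtained Gevrey estimates when $1$ is a simple eigenvalue. Baldom\'a, Fontich and Mart\'{\i}n \cite{BFM} removed this restriction. Their main theorem gives $\|K_n\|\le c_1c_2^n\,n!^\gamma$, with an explicit $\gamma$ and unspecified $c_1,c_2$. For maps tangent to the identity, see also the resurgence theory of \'Ecalle \cite{Eca}, the summability theorem of L\'opez-Hernanz in dimension two \cite{Lop}, and \cite{LS}.

Lower bounds are harder, because no finite jet of $F$ can force divergence \cite[Proposition 3.8]{BFM}. The case of main interest is the parabolic infinity of the Sitnikov problem and of the restricted planar three body problem (RPTBP), where $\gamma=1/3$. Mart\'{\i}nez and Sim\'o announced in 2009 that this order is exact in the Sitnikov problem \cite{MS09}, and they gave numerical evidence for the circular RPTBP \cite{MS14}. Conjecture 4.5 of \cite{BFM} asserts that it is exact in the Sitnikov problem for all eccentricities in $(0,1)$, and in the RPTBP for all mass ratios in $(0,1/2]$.

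In this paper we determine the best constant $c_2$ in the theorem of \cite{BFM} and we prove the conjecture. In the Sitnikov and circular problems the upper bound is attained (for equal masses in the circular problem, with the period $\pi$ of the system). The proofs need no smallness of the parameters and no computer assistance. We claim no priority for the statement about the Sitnikov problem, nor for the form of the estimate there: these should be credited to Mart\'{\i}nez and Sim\'o. We include a complete proof because we know of no published one. We know of no earlier proof for the RPTBP.

The main new observation concerns the circular problem. In imaginary time and Levi-Civita variables, its equations have nonnegative Borel transforms, for every mass ratio and every angular momentum. Several of the tools come from elsewhere. Exponentially weighted convolution algebras are used as in Costin \cite{Cos}, and the constant in our upper bound is the one that resurgence theory leads one to expect. Sign arguments have been used to show that Stokes constants of planar maps do not vanish, see Suris \cite{Sur} and Gelfreich and Sauzin \cite{GS}. Explicit estimates of recurrences serve the same purpose in \cite{CCK}. Our treatment of the elliptic problem uses a limit of large angular momentum, as in Guardia, Mart\'{\i}n and Seara \cite{GMS}, but at complex values of the parameters.

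The paper is organized as follows. Section~\ref{sec:setup} fixes the notation, and Section~\ref{sec:main} contains the statements. The examples of Section~\ref{sec:examples} show that the general upper bound is optimal. That bound is proved in Section~\ref{sec:gevrey}. Sections~\ref{sec:sit}, \ref{sec:circ} and~\ref{sec:ell} are devoted to the Sitnikov, circular and elliptic problems.

\section{Set up and notation}\label{sec:setup}

\subsection{Maps and formal series}
For $\gamma>0$ and a formal series $f=\sum f_nx^n$ with coefficients in a Banach space, we define its \emph{rate}
\[
\tau_\gamma(f)=\limsup_{n\to\infty}\big(\|f_n\|/n!^\gamma\big)^{1/n}.
\]
The series is $\gamma$-Gevrey if $\tau_\gamma(f)<\infty$. It is \emph{precisely} $\gamma$-Gevrey if, moreover, it is not $\gamma'$-Gevrey for any $\gamma'<\gamma$. This holds whenever $0<\tau_\gamma(f)<\infty$.

As in \cite{BFM}, we consider real analytic germs at the origin of $\R\times\R^d\times\R^{d'}$, $d\ge1$, of the form
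\begin{equation}\label{eq:F}
F(x,y,z)=\begin{pmatrix}
x-ax^N+f_N+f_{\ge N+1}\\
y+x^{M-1}(B_1y+B_2z)+g_M+g_{\ge M+1}\\
Cz+h_{\ge2}\end{pmatrix}.
\end{equation}
Here $N,M\ge2$, $a\ne0$ and $1\notin\Spec C$. The terms $f_N,g_M$ are homogeneous polynomials of degrees $N,M$, and a subscript $\ge j$ indicates order at least $j$. On the $x$-axis, $f_N$, $g_M$, $D_yg_M$ and $D_zg_M$ vanish. We assume
\begin{itemize}
\item[(H)] $B_1$ is invertible if $M<N$, and $B_1+la\,\Id$ is invertible for all integers $l\ge2$ if $M=N$.
\end{itemize}
We set
\[
(\gamma,\delta)=\begin{cases}
\Big(\dfrac1{N-1},\ \min\{|\omega|:\omega\in\C\setminus\{0\},\ \ee^\omega\in\{1\}\cup\Spec C\}\Big),&M\ge N,\\[2mm]
\Big(\dfrac1{N-M},\ \min\{|\lambda|:\lambda\in\Spec B_1\}\Big),&M<N.
\end{cases}
\]
By \cite[Theorem 3.1]{BFM}, equation \eqref{eq:inv} has a formal solution with $K(t)=(t,0,0)+O(t^2)$ and $R(t)=t-at^N+bt^{2N-1}$. It is unique up to the choice of the coefficient $K^x_N$. The series $\Phi=K^{y,z}\circ(K^x)^{-1}=O(x^2)$ describes the curve as a graph and solves
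\begin{equation}\label{eq:graph}
\Phi\big(F^x(x,\Phi(x))\big)=F^{y,z}(x,\Phi(x)).
\end{equation}

\subsection{The parabolic infinity}\label{sec:cm}
The primaries have total mass one. Their relative position in the plane $\C$ is
\[
\rho(t)=\cos E-e+i\sqrt{1-e^2}\,\sin E,\qquad t=E-e\sin E,\qquad 0\le e<1 .
\]
The Sitnikov problem is
\[
\ddot z=\partial_zV,\qquad V=(z^2+b(t))^{-1/2},\qquad b=|\rho|^2/4 .
\]
The RPTBP with mass ratio $\mu\in(0,1/2]$ is
\[
\ddot q=\nabla V,\qquad V=\sum_{j=1,2}\frac{m_j}{|q-\chi_j\rho(t)|},\qquad (m_1,m_2)=(\mu,1-\mu),\quad(\chi_1,\chi_2)=(1-\mu,-\mu).
\]
We will use the moments $\mu_l=\sum_jm_j\chi_j^l$. They satisfy $\mu_0=1$ and
\begin{equation}\label{eq:mom}
\mu_l=\mu(1-\mu)\big[(1-\mu)^{l-1}-(-\mu)^{l-1}\big]\ge0,\qquad l\ge1 .
\end{equation}
In particular $\mu_1=0$, $\mu_2>0$, and $\mu_3>0$ if $\mu<1/2$.

Write $q=r\ee^{i\alpha}$, $r=2/x^2$, $p=\dot r$ and $\Theta=r^2\dot\alpha$. The equations become analytic at $x=0$:
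\[
\dot x=-\tfrac14x^3p,\qquad\dot p=-\tfrac14x^4+O(x^6),\qquad\dot\alpha=\tfrac14\Theta x^4,\qquad\dot\Theta=O(x^6).
\]
For the Sitnikov problem we put $r=z$ and omit $\alpha,\Theta$. Each point $(x,p,\alpha,\Theta)=(0,0,\alpha_0,G)$ is a periodic orbit at infinity.

Let $T$ be a period of the equations. In the coordinates $x$ and $y=(p-x,\alpha-\alpha_0+Gx,\Theta-G)$, every time $T$ map has the form \eqref{eq:F}, with
\[
N=M=4,\qquad d'=0,\qquad a=T/4,\qquad \Spec B_1\subset\{0,T/4\}.
\]
Thus (H) holds, $\gamma=1/3$ and $\delta=2\pi$. The solutions of \eqref{eq:graph} for the different initial times form the unique periodic formal invariant graph with $y=O(x^2)$. We write it as
\[
(p,\alpha,\Theta)=\Phi(x,t),\qquad\text{with first component}\quad\varphi(x,t)=x+\sum_{n\ge2}\varphi_n(t)x^n .
\]
It is the Taylor series at $x=0$ of the stable manifold of the periodic orbit \cite[Section 4.3]{BFM}. The series of the unstable manifold is $\Phi(-x,t)$.

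We denote by $\WW$ the Wiener algebra of periodic functions $f=\sum f_k\ee^{ikt}$, with norm $\sum|f_k|$. By Lemma~\ref{lem:time}, the rate of $\Phi(\cdot,t)$ does not depend on $t$ and equals the rate of $\Phi$ with coefficients in $\WW$. We call it $\tau_\gamma(\Phi)$.

\section{Main Results}\label{sec:main}

We begin with the general upper bound.

\begin{theorem}\label{thm:upper}
Let $F$ be of the form \eqref{eq:F} and satisfy {\rm(H)}. Then
\[
\tau_\gamma(K)\le(|a|/\delta)^\gamma,\qquad\tau_\gamma(\Phi)\le(|a|/\delta)^\gamma .
\]
That is, $\|K_n\|\le c_1c_2^nn!^\gamma$ holds for every $c_2>(|a|/\delta)^\gamma$ and a suitable $c_1$.
\end{theorem}

The constant cannot be lowered (Claim~\ref{cl:ex}). For the manifolds of infinity the theorem gives
\begin{equation}\label{eq:upcm}
\tau_{1/3}(\Phi)\le\big(T/8\pi\big)^{1/3}.
\end{equation}
The next three results provide lower bounds.

\begin{theorem}\label{thm:sit}
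In the Sitnikov problem with any $e\in(0,1)$, one has $\tau_{1/3}(\Phi)=4^{-1/3}$. More precisely, with $s=(n+1)/3$,
\begin{align*}
\|\varphi_n\|_{\WW}&\le\tfrac14\,(3/4)^s\,\Gamma(s)&&\text{for all }n\ge2,\\
\|\varphi_n\|_{\WW}&\ge\tfrac{e}{130}\,(3/4)^s\,\Gamma(s)&&\text{for }n=8,11,14,\dots
\end{align*}
\end{theorem}

\begin{theorem}\label{thm:circ}
In the circular RPTBP, for every $\mu\in(0,1/2]$ and every periodic orbit $(\alpha_0,G)$ at infinity,
\[
\tau_{1/3}(\Phi)=\begin{cases}4^{-1/3},&\mu<1/2,\\ 8^{-1/3},&\mu=1/2.\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thm:ell}
In the RPTBP, let $\mu\in(0,1/2]$ and $e\in[0,1)$ be arbitrary. There is a proper real analytic subset $\mathcal E$ of the cylinder $(\R/2\pi\Z)\times\R$ such that $\Phi$ is precisely $1/3$-Gevrey for every $(\alpha_0,G)\notin\mathcal E$. In particular, $\mathcal E$ is closed, nowhere dense and of measure zero.
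\end{theorem}

By Lemma~\ref{lem:closure}, the Gevrey order of a formal curve is not changed by analytic changes of coordinates or blow ups, and no regular parameterization has a smaller order than the graph. Hence we obtain Conjecture 4.5 of \cite{BFM}.

\begin{corollary}
For every $e\in(0,1)$ in the Sitnikov problem, and every $\mu\in(0,1/2]$ in the circular or elliptic RPTBP, the parabolic infinity has stable and unstable manifolds that are precisely $1/3$-Gevrey.
\end{corollary}

\begin{remark}
For $e=0$ one can take $\mathcal E=\emptyset$, by Theorem~\ref{thm:circ}. For $e>0$ we have not been able to exclude exceptional periodic orbits, and we do not determine the rate. The positivity used in Section~\ref{sec:circ} fails in that case.
\end{remark}

\section{Examples}\label{sec:examples}

Here and in the next section we write
\[
\ell=1/\gamma,\qquad u=x^{-\ell},\qquad\partial=\frac{d}{du}=-\gamma x^{\ell+1}\frac d{dx},\qquad c=\ell a .
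\]

\begin{claim}\label{cl:ex}
For all $N,M\ge2$ and $a\neq0$, the bound of Theorem~\ref{thm:upper} is attained. This happens whether $\delta$ comes from the eigenvalue $1$, from $C$ or from $B_1$.
\end{claim}

\begin{proof}
If $H(\zeta)=\sum H_j\zeta^j$ has radius of convergence $\xi_0$ and $s>0$, then
\[
H(\partial)u^{-s}=\sum_j(-1)^jH_j\frac{\Gamma(s+j)}{\Gamma(s)}u^{-s-j}
\]
has rate $(\gamma/\xi_0)^\gamma$, by Stirling's formula.

For $M\ge N$, let $f_0$ be the time one map of $\dot x=-ax^N$, which is $u\mapsto u+c$. Take $F=(f_0(x),\,y+x^{M+1},\,\lambda z+x^2)$, with $z\in\C=\R^2$ and $\lambda\ne0,1$. The components of $\Phi$ are $(\ee^{c\partial}-1)^{-1}x^{M+1}$ and $(\ee^{c\partial}-\lambda)^{-1}x^2$. The corresponding radii are $2\pi/|c|$ and $\min|\log\lambda|/|c|$.

For $M<N$, take the time one map of $\dot x=-ax^N$, $\dot y=\lambda x^{M-1}y+x^{M+1}$, with real $\lambda\neq0$. Then $\Phi=(c\partial-\lambda)^{-1}x^2$, and the radius is $|\lambda/c|$.

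In both cases $\tau_\gamma(\Phi)=(|a|/\delta)^\gamma$. By Lemma~\ref{lem:closure}, $\tau_\gamma(K)\ge\tau_\gamma(\Phi)$.
\end{proof}

\section{Gevrey estimates}\label{sec:gevrey}

\subsection{An algebra of formal series}
Let $\A$ be a commutative Banach algebra with unit, and let $\gamma,\xi_0,\nu>0$. For $f\in\A[[x]]$ we put
\[
\|f\|_\nu=\|f_0\|+\sum_{n\ge1}\|f_n\|\varpi_n,\qquad\varpi_n=\int_0^{\xi_0}\frac{\xi^{\gamma n-1}}{\Gamma(\gamma n)}\ee^{-\nu\xi}\,d\xi .
\]
The space $\B=\{\|f\|_\nu<\infty\}$ does not depend on $\nu$: it consists of the series with $\sum\|f_n\|\xi_0^{\gamma n}/\Gamma(1+\gamma n)<\infty$. The convolution of $\xi^{s-1}/\Gamma(s)$ and $\xi^{s'-1}/\Gamma(s')$ is $\xi^{s+s'-1}/\Gamma(s+s')$. Hence $\varpi_{m+n}\le\varpi_m\varpi_n$, and $\B$ is a Banach algebra. By Stirling's formula and dominated convergence,
\begin{gather}
\tau_\gamma(f)<(\gamma/\xi_0)^\gamma\ \Longrightarrow\ f\in\B\ \Longrightarrow\ \tau_\gamma(f)\le(\gamma/\xi_0)^\gamma,\label{eq:B1}\\
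\|f-f_0\|_\nu\to0\quad\text{as }\nu\to\infty,\qquad f\in\B.\label{eq:B2}
\end{gather}

Suppose that $\ell=1/\gamma$ is an integer, and let $\partial^{-1}x^{n+\ell}=-(\ell/n)x^n$ for $n\ge1$. Checking on monomials, we find for $f(0)=0$
\begin{equation}\label{eq:B3}
\|\partial g\|_\nu\le\xi_0\|g\|_\nu,\qquad\|\partial^{-1}(x^\ell f)\|_\nu\le\ell\|f\|_\nu,\qquad\|\partial^{-1}(f\,\partial g)\|_\nu\le\|f\|_\nu\|g\|_\nu .
\end{equation}
In particular, $H(\partial)$ is bounded uniformly in $\nu$ if $H$ is holomorphic near the disc $|\zeta|\le\xi_0$.

We will often use the following consequence of Cauchy's inequalities.
\begin{itemize}
\item[(FP)] A holomorphic map from the ball of radius $\eps$ of a Banach space into the ball of radius $\eps/4$ is a contraction of the closed ball of radius $\eps/2$.
\end{itemize}

\begin{lemma}\label{lem:closure}
Let $\tau\ge0$. The series with $\tau_\gamma\le\tau$ form an algebra. It is stable under division by $x$ and under substitution in holomorphic germs with coefficients in $\A$. If $f$ and $g=x+O(x^2)$ belong to it, so do $f\circ g$ and $g^{-1}$.
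\end{lemma}

\begin{proof}
Division by $x$ does not change the rate. For the other operations, take any $\xi_0$ and $\eps>0$ with $(1+\eps)\tau<(\gamma/\xi_0)^\gamma$. By \eqref{eq:B1} it suffices to show that the result lies in $\B$. For products and substitutions this follows from \eqref{eq:B2}.

If $\|\omega\|_\nu<\eps$, then $\|f(x(1+\omega))-f_0\|_\nu\le\sum_{n\ge1}\|f_n\|\varpi_n(1+\eps)^n$. This sum is finite and tends to zero as $\nu\to\infty$. Writing $g=x(1+g_*)$ and taking $\omega=g_*$, we get $f\circ g\in\B$. Finally, $g^{-1}=x(1+\omega)$, where $\omega=-(1+\omega)g_*(x(1+\omega))$. For large $\nu$, (FP) solves this equation in $\B$.
\end{proof}

\begin{lemma}\label{lem:time}
In the setting of Section~\ref{sec:cm}, for each $\gamma>0$ the following rates coincide: that of $\Phi(\cdot,t_0)$, for any real $t_0$; that of $\Phi$ with coefficients in $\WW$; and that of $\Phi$ with coefficients in the bounded holomorphic functions on a thin strip around $\R$.
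\end{lemma}

\begin{proof}
The flow from time $t_0$ to time $t$ is holomorphic near the periodic orbit, uniformly for $t$ in a complex neighborhood $\Omega$ of $[t_0,t_0+2\pi]$. It maps the graph of $\Phi(\cdot,t_0)$ to that of $\Phi(\cdot,t)$, and its first component along the graph is $x+O(x^4)$. Lemma~\ref{lem:closure} with $\A=H^\infty(\Omega)$ shows that the third rate is at most the first. The first is at most the second, and the second at most the third, by comparison of norms.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}
Fix $\xi_0<\delta/|c|$ and $\A=\C$. By \eqref{eq:B1} it is enough to prove that the components of $\Phi/x$ and $K$ belong to $\B$.

Put $(y,z)=xY$, $Y=(\tilde y,\tilde z)$. Let $\OO_j$ denote holomorphic germs of order at least $j$ in $(x,Y)$, and let $L=\min\{M,N\}$. The map becomes
\[
x'=x-ax^N(1+\OO_1),\qquad\tilde y'=\tilde y+x^{L-1}(\tilde B_1\tilde y+\tilde B_2\tilde z+\mathcal R),\qquad\tilde z'=C\tilde z+x\OO_0,
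\]
where $\mathcal R=x\OO_0+\OO_2$ and
\[
(\tilde B_1,\tilde B_2)=(B_1,B_2),\quad(B_1+a\,\Id,B_2),\quad(a\,\Id,0)
\]
for $M<N$, $M=N$ and $M>N$ respectively. We look for an invariant graph $Y(x)=O(x)$. It is formally unique. Indeed, the first nonzero coefficient of the difference of two solutions, of order $n\ge1$, has zero $\tilde z$-component because $\Id-C$ is invertible. Its $\tilde y$-component is then annihilated by $B_1$ if $M<N$ and by $an+\tilde B_1$ if $M\ge N$, and these matrices are invertible.

We work in the ball $\|Y\|_\nu<\eps$ of series without constant term. A holomorphic map on this ball will be called \emph{negligible} if its norm is $O(\eps^2)+o(1)$. Here the first term is uniform in $\nu$, and the second tends to zero as $\nu\to\infty$. By \eqref{eq:B2}, $x\OO_0$ and $\mathcal R$ are negligible. If the invariance equation is written as $Y=\mathcal T(Y)$ with $\mathcal T$ negligible, then (FP) applies for small $\eps$ and large $\nu$.

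\subsubsection*{The case $M\ge N$}
We have $u'=u+c+\theta$ with $\theta=\OO_1$. Taylor's formula gives
\[
Y(x')=\ee^{c\partial}Y+\Lambda,\qquad\Lambda=\sum_{j\ge1}\frac{\theta^j}{j!}\,\partial^j\ee^{c\partial}Y .
\]
By \eqref{eq:B3}, $\Lambda$ and $\partial^{-1}\Lambda$ are negligible. The equation for $\tilde z$ is
\[
\tilde z=\mathcal T^z:=(\ee^{c\partial}-C)^{-1}(x\OO_0-\Lambda^z),
\]
and $\mathcal T^z$ is negligible because $|c|\xi_0<\delta$. The equation for $\tilde y$ is
\[
(\ee^{c\partial}-1)\tilde y=x^\ell(\tilde B_1\tilde y+\tilde B_2\mathcal T^z+\mathcal R)-\Lambda^y .
\]
We apply $\beta(\partial)$ to it, where $\beta(\zeta)=c\zeta/(\ee^{c\zeta}-1)=1+\zeta\beta_1(\zeta)$ is holomorphic near $|\zeta|\le\xi_0$. The operator $c\partial-x^\ell\tilde B_1$ sends $vx^n$ to $-(an+\tilde B_1)vx^{n+\ell}$. Its inverse is therefore $S\partial^{-1}$, where $S$ multiplies the $n$-th coefficient by the uniformly bounded matrix $\gamma n(an+\tilde B_1)^{-1}$. We obtain
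\[
\tilde y=S\Big[\beta_1(\partial)(x^\ell\tilde B_1\tilde y)+\beta(\partial)\,\partial^{-1}\big(x^\ell(\tilde B_2\mathcal T^z+\mathcal R)-\Lambda^y\big)\Big].
\]
The right hand side is negligible by \eqref{eq:B2} and \eqref{eq:B3}.

\subsubsection*{The case $M<N$}
Now $u'=u+x^{M-1}(c+\OO_1)$. Hence $Y(x')-Y=x^{M-1}(c\partial Y+\Lambda)$, with
\[
\Lambda=\OO_1\,\partial Y+\sum_{j\ge2}x^{(M-1)(j-1)}\frac{(c+\OO_1)^j}{j!}\,\partial^jY .
\]
Again $\Lambda$ and $\partial^{-1}\Lambda$ are negligible. The equations are
\begin{align*}
\tilde z&=\mathcal T^z:=(\Id-C)^{-1}\big(x\OO_0-x^{M-1}(c\partial\tilde z+\Lambda^z)\big),\\
\tilde y&=(c\partial-B_1)^{-1}(B_2\mathcal T^z+\mathcal R-\Lambda^y).
\end{align*}
Both right hand sides are negligible, since $|c|\xi_0<\delta$. This proves the bound for $\Phi$.

\subsubsection*{The parameterization}
The series $f(x)=F^x(x,\Phi(x))$ has rate at most $(|a|/\delta)^\gamma$, and $h=(K^x)^{-1}$ solves $h\circ f=R\circ h$. Write $h=h_{\le N}+x^NY$, where $h_{\le N}$ is the truncation at degree $N$ and $Y=O(x)$. Both $(f/x)^N$ and $R'(h_{\le N})$ equal $1-Nax^{N-1}+O(x^N)$. It follows that
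\[
Y\circ f-Y=x^N\OO_0 ,
\]
where $\OO_0$ is now a polynomial in $Y$ with coefficients in $\B$. (Its term independent of $Y$ has no pole, since the equation has a formal solution $Y=O(x)$.) This solution is unique.

If $M\ge N$, this is the above equation for $\tilde y$ with $\tilde B_1=\tilde B_2=0$. If $M<N$, it reads $cY=\partial^{-1}(x^{\ell+1}\OO_0-\Lambda)$, whose right hand side is negligible. In both cases $Y\in\B$. Since $K=(h^{-1},\Phi\circ h^{-1})$, Lemma~\ref{lem:closure} finishes the proof.\qed

\section{The Sitnikov problem}\label{sec:sit}

In this section we prove Theorem~\ref{thm:sit}. We write $\langle f\rangle$ for the mean in $t$, $\tilde f=f-\langle f\rangle$, and $\|\cdot\|$ for the norm of $\WW$.

The classical Bessel expansion of $|\rho|^2$ gives
\[
\langle b\rangle=\frac14+\frac{3e^2}8\le\frac58,\qquad\tilde b=-\sum_{k\ge1}\frac{J_k(ke)}{k^2}\cos kt .
\]
All $J_k(ke)$ are positive, because the first positive zero of $J_k$ is larger than $k$. Evaluating at $t=0$, and using $J_1(e)\ge e/2-e^3/16$, we get
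\begin{equation}\label{eq:b}
\|\tilde b\|=\frac e2+\frac{e^2}8\le\frac58,\qquad\|b\|\le\frac54,\qquad J_1(e)\ge0.7\,\|\tilde b\| .
\end{equation}
Also $0\le b\le1$.

\subsection{The recurrence}
Let $u=4/(3x^3)$, so that $\partial_u=x\partial_z$ and $z=z_0u^{2/3}$ with $z_0^3=9/2$. For $P=x(\varphi-x)$, the invariance equation $\varphi_t+\varphi\varphi_z=V_z$ becomes
\[
(\partial_t+\partial_u)P=\partial_uH,\qquad H=U-\lambda u^{2/3}P^2,\qquad\lambda=z_0/4<0.413 .
\]
Here $U=V-1/z=\sum_{l\ge1}U^{(l)}$, with
\[
U^{(l)}=(-1)^l\kappa_l\,b^l\,\Gamma(s_l)\,u^{-s_l},\qquad s_l=\frac{4l+2}3,\qquad\kappa_l=\binom{2l}l\frac{4^{-l}z_0^{-2l-1}}{\Gamma(s_l)} .
\]
We will use $z_0^2>2.725$ and $\Gamma(10/3)>2.778$. We have $\kappa_1=1/9$ and $\kappa_2/\kappa_1=3/(4z_0^2\Gamma(10/3))<1/10$. For $l\ge2$, $\kappa_{l+1}/\kappa_l\le z_0^{-2}s_l^{-4/3}<1/10$. So $\kappa_l\le10^{1-l}/9$.

We normalize series as $f=\sum_s f_s\,\Gamma(s)u^{-s}$, with $f_s=\sum_kf_{k,s}\ee^{ikt}$, and set $|f|=\sum_s\|f_s\|$. The equation for $P$ is solved by
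\begin{equation}\label{eq:rec}
P_{0,s}=H_{0,s},\qquad P_{k,s}=-\sum_{j\ge1}(ik)^{-j}H_{k,s-j}\quad(k\ne0).
\end{equation}
Thus $P=\sum_{l\ge1}P^{(l)}$, where $P^{(l)}$ is obtained by \eqref{eq:rec} from
\[
H^{(l)}=U^{(l)}-\lambda u^{2/3}\sum_{l'+l''=l}P^{(l')}P^{(l'')} .
\]
Only exponents $s\in s_l+\Z_{\ge0}$ occur in $P^{(l)}$ and $H^{(l)}$. Let $\mathsf m_l=|\langle H^{(l)}\rangle|$ and $\mathsf n_l=|\tilde H^{(l)}|$. By \eqref{eq:rec},
\begin{equation}\label{eq:PH}
|\langle P^{(l)}\rangle|=\mathsf m_l,\qquad\tilde P^{(l)}_{s_l}=0,\qquad\|\tilde P^{(l)}_s\|\le\mathsf n_l\quad\text{for all }s.
\end{equation}
Note that $\mathsf n_1=\|\tilde b\|/9$, so $e/18\le\mathsf n_1\le5/72$.

\subsection{The estimates}
In $u^{2/3}fg$, the product $f_sg_{s'}$ appears with the factor
\[
\beta(s,s')=\frac{\Gamma(s)\Gamma(s')}{\Gamma(s+s'-2/3)},
\]
which decreases in each variable for $s,s'\ge2$. The telescoping identity
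\[
\sum_{j\ge0}\frac{\Gamma(s+j)}{\Gamma(s+j+\sigma)}=\frac{\Gamma(s)}{(\sigma-1)\Gamma(s+\sigma-1)},\qquad\sigma>1,
\]
yields
\begin{gather*}
\beta(2,2)=\frac1{\Gamma(10/3)}<0.36,\qquad\sum_{j\ge1}\beta(2,2+j)=\frac6{\Gamma(10/3)}<2.16,\\
\sum_{j,j'\ge1}\beta(2+j,2+j')=\sum_{j\ge1}\frac{2\,\Gamma(2+j)}{(j+\frac13)\Gamma(\frac{10}3+j)}\le\frac{3+108/7}{\Gamma(13/3)}<2 .
\end{gather*}
In the last sum we isolated $j=1$ and used $j+\frac13\ge\frac73$ in the other terms.

Since $\langle b^l\rangle\le\langle b\rangle$ and $\|b^l-\langle b\rangle^l\|\le l\|b\|^{l-1}\|\tilde b\|$, we also have
\[
|\langle U\rangle|\le\frac58\cdot\frac{10}{81}<0.078,\qquad|\tilde U^{(l)}|\le l\,8^{1-l}\,\mathsf n_1,\qquad\sum_{l\ge1}l\,8^{1-l}=\frac{64}{49}.
\]

We claim that $\sum\mathsf m_l\le0.1$ and $\sum\mathsf n_l\le1.9\,\mathsf n_1<0.132$. Assume that the sums $\mathsf m,\mathsf n$ over $l\le l_0$ satisfy these bounds, as they do for $l_0=0$. By \eqref{eq:PH}, the quadratic terms of $H^{(1)},\dots,H^{(l_0+1)}$ contribute at most
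\begin{equation}\label{eq:quad}
\lambda(0.36\,\mathsf m^2+2\mathsf n^2)<0.016\qquad\text{and}\qquad\lambda(4.32\,\mathsf m+2\mathsf n)\,\mathsf n<0.55\,\mathsf n_1
\end{equation}
to $\sum\mathsf m_l$ and $\sum\mathsf n_l$ respectively. As $0.078+0.016<0.1$ and $64/49+0.55<1.9$, the claim follows by induction. In particular $\|P_s\|<1/4$ for all $s$.

Now let $s\ge3$ be an integer, and take $k=\pm1$ in \eqref{eq:rec}. Only integer exponents of $H$ occur in the sum. The exponent $2$ comes from $U^{(1)}$ alone, and
\[
|H_{1,2}|+|H_{-1,2}|=J_1(e)/9\ge0.7\,\mathsf n_1
\]
by \eqref{eq:b}. The terms $U^{(2)}$ and $U^{(3)}$ have non-integer exponents. So, by \eqref{eq:quad}, all the other terms together contribute at most
\[
\Big(0.55+\sum_{l\ge4}l\,8^{1-l}\Big)\mathsf n_1<0.56\,\mathsf n_1 .
\]
Hence $\|P_s\|\ge0.14\,\mathsf n_1>e/130$. Since $\varphi_n=(3/4)^s\Gamma(s)P_s$ with $3s=n+1$, both inequalities of Theorem~\ref{thm:sit} hold. Stirling's formula gives the rate.\qed

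\section{The circular problem}\label{sec:circ}

In this section we prove Theorem~\ref{thm:circ}. Let $k_0=1$ if $\mu<1/2$ and $k_0=2$ if $\mu=1/2$. The equations have period $2\pi/k_0$, so \eqref{eq:upcm} gives $\tau_{1/3}(\Phi)\le(4k_0)^{-1/3}$. We suppose that
\begin{equation}\label{eq:contra}
\tau_{1/3}(\Phi)<(4k_0)^{-1/3}
\end{equation}
and derive a contradiction. A rotation of the plane amounts to a shift of time, so we may take $\alpha_0=\pi$. All series below are Laurent series in $u^{-1/3}$. Their coefficients lie in $\WW$ and have harmonics in $k_0\Z$.

\subsection{The equations in imaginary time}
For $u>0$, let $\sigma>0$ solve $\sigma^2(\sigma+3|G|)=6u$. Define $v,w$ by $\{v,w\}=\{\sigma,\sigma+2|G|\}$ and $w-v=2G$. These functions are positive and have convergent expansions $(6u)^{1/3}(1+O(u^{-1/3}))$ at infinity. They satisfy
\begin{equation}\label{eq:vw}
\partial_uv=\partial_uw=\frac2{vw}.
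\end{equation}

We treat $Q_1=q$ and $Q_2=\bar q$ as independent unknowns, and take $r=-(Q_1Q_2)^{1/2}$. We look for formal solutions depending on $(u,t)$, with the time derivative acting as $i\D$, where $\D=-i\partial_t+\partial_u$. The first equation of motion is
\[
\D^2Q_1=-\sum_jm_j(Q_1-\chi_j\ee^{it})^{-1/2}(Q_2-\chi_j\ee^{-it})^{-3/2},
\]
and the second is symmetric. If the $\chi_j$ are replaced by zero, then by \eqref{eq:vw} the pair $(v^2/2,w^2/2)$ is a solution. It is the Kepler parabola with $\alpha_0=\pi$ and angular momentum $G$.

Put $Q_1=v^2/2-W_1$ and $Q_2=w^2/2-W_2$. Then
\begin{equation}\label{eq:W}
\D^2W=\F(W),
\end{equation}
where
\[
\F_1(W)=\frac4{vw^3}\Bigg[\sum_jm_j\Big(1-2\frac{W_1+\chi_j\ee^{it}}{v^2}\Big)^{-1/2}\Big(1-2\frac{W_2+\chi_j\ee^{-it}}{w^2}\Big)^{-3/2}-1\Bigg].
\]
The component $\F_2$ is obtained by exchanging $(v,W_1,\ee^{it})$ and $(w,W_2,\ee^{-it})$. By \eqref{eq:mom}, \emph{$\F$ is a power series in $v^{-1},w^{-1},\ee^{\pm it},W_1,W_2$ with nonnegative coefficients.} Moreover $\F(0)=O(u^{-8/3})$, and
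\begin{equation}\label{eq:K0}
D\F(0)=u^{-2}K_0+O(u^{-7/3}),\qquad K_0=\frac19\begin{pmatrix}1&3\\3&1\end{pmatrix}.
\end{equation}

Equation \eqref{eq:W} has a unique formal solution $W=\sum_{s\ge2/3}W_s(t)u^{-s}$. Indeed, the $k$-th harmonic of $W_s$ is found from the earlier coefficients by dividing by $k^2$ if $k\ne0$, and by inverting $s(s+1)-K_0$ if $k=0$. The latter is possible because $\Spec K_0=\{4/9,-2/9\}$. The $W_s$ are trigonometric polynomials with real Fourier coefficients.

Let $x=-2i(6u)^{-1/3}(1+\cdots)$ be the corresponding square root of $2/r$. Eliminating $u$, we obtain $(p,\alpha,\Theta)$ as a formal invariant graph over $(x,t)$. As for the Kepler parabola, $(p-x,\alpha-\pi+Gx,\Theta-G)=O(x^2)$. So this graph is $\Phi$.

We write $\hat f(\xi)=\sum f_s\xi^{s-1}/\Gamma(s)$ for the Borel transform of $f=\sum_{s>0}f_su^{-s}$. It turns products into convolutions, and $\D$ into multiplication of the $k$-th harmonic by $k-\xi$.

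\subsection{An upper bound for \texorpdfstring{$\hat W$}{the Borel transform}}

\begin{lemma}\label{lem:transfer}
Under assumption \eqref{eq:contra},
\begin{equation}\label{eq:int}
\int_0^{k_0}(k_0-\xi)\sum_s\|W_s\|\frac{\xi^{s-1}}{\Gamma(s)}\,d\xi<\infty .
\end{equation}
\end{lemma}

\begin{proof}
We use the algebra $\B$ in the variable $u^{-1/3}$, with $\gamma=1/3$ and $\xi_0=k_0$. Let $\zeta=4i/(3x^3)=u(1+\omega)$, so that $\omega$ has no constant term. The equation $\dot x=-x^3p/4$ becomes
\[
\D\zeta=\frac{\varphi(x,t)}x=1+\sum_{n\ge1}A_n(t)\zeta^{-n/3}.
\]
By \eqref{eq:contra}, this series in $\zeta^{-1/3}$ has rate less than $(3k_0)^{-1/3}=(\gamma/\xi_0)^\gamma$. We have
\[
\D(u\omega)=\mathcal A(\omega):=\sum_{n\ge1}A_nu^{-n/3}(1+\omega)^{-n/3}.
\]
For small $\eps$, $\mathcal A$ is holomorphic on the ball $\|\omega\|_\nu<\eps$. It tends to zero uniformly on this ball as $\nu\to\infty$.

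Define a linear operator $\mathcal L$ as follows. On the harmonic $k=0$, it sends $u^{-s}$ to $u^{-s}/(1-s)$ if $s\ne1$, and $u^{-1}$ to zero. On a harmonic $k\ne0$, it acts as $u^{-1}\sum_{j\ge0}k^{-j-1}(-\partial_u)^j$. Then, for some constant $\omega_*$,
\begin{equation}\label{eq:omega}
\omega=\omega_*u^{-1}+\mathcal L\mathcal A(\omega).
\end{equation}
On the harmonic $k=0$ the norm of $\mathcal L$ is at most $3$. For $|k|\ge k_0$, the norm of $\mathcal L(\ee^{ikt}u^{-s})$ is at most
\[
\int_0^{k_0}\ee^{-\nu\xi}\int_0^\xi\frac{\xi'^{\,s-1}}{\Gamma(s)(k_0-\xi')}\,d\xi'\,d\xi\le\int_0^{k_0}\ee^{-\nu\xi'}\frac{\xi'^{\,s-1}}{\Gamma(s)}\,d\xi'=\|u^{-s}\|_\nu .
\]
Thus $\|\mathcal L\|\le3$ for all $\nu$, and (FP) gives a solution of \eqref{eq:omega} in $\B$. The formal solution of \eqref{eq:omega} is unique, because $\mathcal L\mathcal A$ raises the order of differences. So $\omega\in\B$.

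Now $Q_{1,2}=2x^{-2}\ee^{\pm i\alpha(x,t)}$, and $x$ is a constant multiple of $u^{-1/3}(1+\omega)^{-1/3}$. Using \eqref{eq:contra} again, we find $u^{-2/3}Q_j\in\B$, and hence $u^{-2/3}W_j\in\B$. This means that $\sum\|W_s\|k_0^s/\Gamma(s+5/3)<\infty$. The integral in \eqref{eq:int} equals $\sum\|W_s\|k_0^{s+1}/\Gamma(s+2)$, so it is finite.
\end{proof}

In particular $\hat W$ is a continuous $\WW^2$-valued function on $(0,k_0)$, and it is $O(\xi^{-1/3})$ at zero. For each $\xi_1<k_0$, $W$ lies in the algebra $\B$ with $\xi_0=\xi_1$, and its norm is small for large $\nu$. Therefore
\begin{equation}\label{eq:borel}
(k-\xi)^2\,\hat W_k(\xi)=\hat\F(\hat W)_k(\xi),\qquad0<\xi<\xi_1,\quad k\in k_0\Z .
\end{equation}
Here the subscript denotes the $k$-th harmonic. The operator $\hat\F$ is obtained from $\F$ by replacing products with convolutions. It converges for small arguments in $L^1((0,\xi_1),\ee^{-\nu\xi}d\xi;\WW^2)$.

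\subsection{Positivity}

\begin{lemma}\label{lem:cm}
For integers $j,l\ge0$ with $j+l\ge1$, the Borel transform of $v^{-j}w^{-l}$ is nonnegative on $(0,\infty)$. It is strictly positive if $j+l\ge2$.
\end{lemma}

\begin{proof}
By \eqref{eq:vw},
\[
-\partial_u(v^{-j}w^{-l})=2j\,v^{-j-2}w^{-l-1}+2l\,v^{-j-1}w^{-l-2}.
\]
So $v^{-j}w^{-l}$ is completely monotone on $(0,\infty)$. By Bernstein's theorem it is the Laplace transform of a nonnegative measure. Its expansion at infinity converges, so for large $u$ it is also the Laplace transform of its Borel transform, which is analytic on $(0,\infty)$. The first assertion follows from the uniqueness of Laplace transforms. For the second, note that the convolution of two nonnegative functions with isolated zeros is positive.
\end{proof}

\begin{lemma}\label{lem:pos}
Under assumption \eqref{eq:contra}, all Fourier coefficients of $\hat W_1(\xi)$ and $\hat W_2(\xi)$ are nonnegative for $0<\xi<k_0$.
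\end{lemma}

\begin{proof}
Fix $\xi_1<k_0$. Let $Z$ be obtained from $\hat W$ by replacing each Fourier coefficient with its positive part. Let $n(\xi)=\|\hat W(\xi)-Z(\xi)\|$, where we add the norms of the two components. By Lemma~\ref{lem:cm}, all Fourier coefficients of $\hat\F(Z)$ are nonnegative. Taking negative parts in \eqref{eq:borel} and summing, we get
\begin{equation}\label{eq:gron}
\dist(\xi,k_0\Z)^2\,n(\xi)\le\|\hat\F(\hat W)-\hat\F(Z)\|(\xi)\le(\kappa*n)(\xi).
\end{equation}
Here $\kappa$ is bounded on $(0,\xi_1)$, and $\kappa(\xi)=\frac49\xi+o(\xi)$ as $\xi\to0$. To see this, note that the terms of $\F$ that are linear in $W$ and free of $\chi_j$ contribute $\frac49\xi+O(\xi^{4/3})$, by \eqref{eq:K0}. The other terms contribute convolutions of an integrable function with Borel transforms of monomials $v^{-j}w^{-l}$ with $j+l=6$. These transforms are $O(\xi)$.

Let $n_*=\sup_{(0,\xi_2)}\xi^{1/3}n(\xi)$, which is finite. Since $\xi*\xi^{-1/3}=\frac9{10}\xi^{5/3}$, inequality \eqref{eq:gron} gives $n_*\le(\frac25+o(1))n_*$ as $\xi_2\to0$. So $n=0$ on some interval $(0,\xi_2)$. On $[\xi_2,\xi_1]$ the factor on the left of \eqref{eq:gron} is bounded below, and Gronwall's lemma gives $n=0$ there too.
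\end{proof}

We can now conclude. By Lemma~\ref{lem:pos}, $\hat\F(\hat W)\ge\hat\F(0)$ harmonic by harmonic. The harmonic $k_0$ of $\F_1(0)$ contains a positive multiple of $\mu_3v^{-5}w^{-5}$ if $k_0=1$, and of $\mu_2v^{-5}w^{-3}$ if $k_0=2$. By \eqref{eq:borel} and Lemma~\ref{lem:cm}, there is $c_0>0$ such that
\[
(\hat W_1)_{k_0}(\xi)\ge\frac{c_0}{(k_0-\xi)^2},\qquad k_0/2<\xi<k_0 .
\]
This contradicts \eqref{eq:int}, and Theorem~\ref{thm:circ} is proved.\qed

\section{The elliptic problem}\label{sec:ell}

In this section we prove Theorem~\ref{thm:ell}. We construct two complex invariant graphs and measure their difference. We show that it vanishes if $\Phi$ has Gevrey order below $1/3$, and that it does not vanish for some complex values of $(\alpha_0,G)$. The notation is independent of that of Section~\ref{sec:circ}.

\subsection{Two invariant graphs}
Let $\eta=\ee^{i\alpha_0}$ and $J_0=-2iG$. Put $q=\eta v^2/2$ and $\bar q=w^2/(2\eta)$, so that $r=vw/2$. Then $V=1/r+U$, with
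\[
U=\frac1r\Bigg[\sum_jm_j\Big(1-\frac{2\chi_j\rho}{\eta v^2}\Big)^{-1/2}\Big(1-\frac{2\chi_j\eta\bar\rho}{w^2}\Big)^{-1/2}-1\Bigg].
\]
Define $A=r\dot w$, $B=r\dot v$, the Kepler energy $h=(AB-1)/r$, and $J=Av-Bw=-2i\Theta$. The equations of motion are
\begin{equation}\label{eq:LC}
\dot w=\frac Ar,\qquad\dot h=\frac{BU_v+AU_w}r,\qquad\dot A=\frac hv+U_v,\qquad\dot J=vU_v-wU_w,
\end{equation}
where
\[
v=\frac{AJ+w}{A^2-hw^2/2},\qquad B=\frac{1+hr}A .
\]
We consider them for real $t$ and for arbitrary $(J_0,\eta)\in\C\times\C^*$.

Let $u=w^2(2w+3J_0)/12$, so that $\dot u=A(w+J_0)/v$. Let $w(u)$ be the inverse branch with $w\sim(6u)^{1/3}$ in the sector $-\pi/4<\arg u<5\pi/4$. Fix $\eps\in(0,1/4)$, and take $u_*$ with $\eps<\arg u_*<\pi-\eps$. We consider two regimes.
\begin{itemize}
\item[(I)] $(J_0,\eta)$ lies in a compact subset of $\C\times\C^*$, and $|u_*|$ is large.
\item[(II)] $J_0>0$ is large, $\eta=J_0^{-5/4}$, and $|u_*|>1/2$.
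\end{itemize}
The symbols $\lesssim$ and $\asymp$ hide constants that depend only on $\eps,\mu,e$ and, in (I), on the compact set. For $s\in\R$ we define $\varrho=\varrho(s)>0$ and the related weights by
\[
\varsigma=\varrho+|J_0|,\qquad\varrho^2\varsigma=|u_*|+|s|,\qquad\omega=\frac{\varsigma(0)^4}{\varsigma^4},\qquad\mm=\frac{|\eta|^2}{\varrho(0)^4}+\frac1{|\eta|^2\varsigma(0)^4}.
\]
The number $\mm$ is small. Indeed, $\mm\lesssim|u_*|^{-4/3}$ in (I) and $\mm\lesssim J_0^{-1/2}$ in (II).

\begin{lemma}\label{lem:orbits}
In both regimes, for each $t_*\in\R$ and each sign, \eqref{eq:LC} has a solution defined for $t=t_*+s$, $\pm s\ge0$, such that $w=w(u_*+s+\vartheta(s))$, $\vartheta(0)=0$ and
\[
\mathcal N:=\sup_s\max\Big\{\frac{|\vartheta|}{|u_*|+|s|},\ \frac{\varrho\varsigma|h|}\omega,\ \frac{|A-1|}\omega,\ \frac{|J-J_0|}{\varsigma\omega}\Big\}\lesssim\mm .
\]
It is the only one with $\mathcal N$ below a small fixed constant. It depends holomorphically on $u_*$ and, in {\rm(I)}, on $(J_0,\eta)$. Along it, $|\dot h|\lesssim\mm\varrho^{-3}\varsigma^{-2}$.
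\end{lemma}

\begin{proof}
We regard $\mathcal N$ as a norm on continuous functions $(\vartheta,h,A-1,J-J_0)$, and work in a ball of small fixed radius $c_0$. There $u=u_*+s+\vartheta$ stays in the above sector, and $|u|\asymp|u_*|+|s|$. We claim that
\[
|w|\asymp\varrho,\qquad|w+J_0|\asymp\varsigma .
\]
This is clear in (I). In (II) we rescale to $J_0=1$. The critical values of $u(w)$ are then $0$ and $u(-1)=1/12$, and our branch is positive for $u>0$. So it is holomorphic on the closed sector minus the origin, and omits the values $0$ and $-1$. The claim follows from $w\sim2u^{1/2}$ at zero and $w\sim(6u)^{1/3}$ at infinity.

Consequently $v=(w+J_0)(1+O(c_0))$, $B=1+O(c_0)$ and $|r|\asymp\varrho\varsigma$. Since $\varsigma/\varrho$ does not increase with $|s|$, we have $|\eta|^2\varrho^{-4}+|\eta|^{-2}\varsigma^{-4}\le\mm\omega$. As $\mu_1=0$, this gives
\[
|vU_v|+|wU_w|\lesssim\frac{\mm\omega}{\varrho\varsigma},\qquad\Big|\frac{BU_v+AU_w}r\Big|\lesssim\frac{\mm\omega}{\varrho^3\varsigma^2}.
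\]
Define new functions, in this order, by
\begin{align*}
h^\sharp&=-\int_s^{\pm\infty}\frac{BU_v+AU_w}r,&J^\sharp&=J_0-\int_s^{\pm\infty}(vU_v-wU_w),\\
A^\sharp&=1-\int_s^{\pm\infty}\Big(\frac{h^\sharp}v+U_v\Big),&\vartheta^\sharp&=\int_0^s\Big(\frac{A^\sharp(w+J_0)}{v^\sharp}-1\Big),
\end{align*}
where $v^\sharp$ is computed from $(w,h^\sharp,A^\sharp,J^\sharp)$. Using $|ds|\asymp\varrho\varsigma\,d\varrho$, we find
\[
|h^\sharp|\lesssim\frac{\mm\omega}{\varrho\varsigma},\qquad|J^\sharp-J_0|\lesssim\mm\varsigma\omega,\qquad|A^\sharp-1|\lesssim\mm\omega .
\]
Then $v^\sharp=(w+J_0)(1+O(\mm))$, and so $|\vartheta^\sharp|\lesssim\mm|s|$. The map is holomorphic and sends the ball of radius $c_0$ into one of radius $O(\mm)$, so (FP) applies. For nearby parameters the weights can be kept fixed, and the contraction is uniform. This gives the holomorphic dependence.
\end{proof}

Let $h^\pm$ be the values of $h$ at $s=0$ on these two solutions, and put
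\[
\Delta(u_*,t_*)=h^+-h^- .
\]
By uniqueness, the functions obtained for different $\eps$, or in the two regimes, agree for large $u_*$ in their common domain. Let $\mathcal Z$ be the set of $(J_0,\eta)$ for which $\Delta=0$ for all real $t_*$ and all large $u_*\in i\R_+$. By analytic continuation, $\Delta$ then vanishes in its whole domain. Locally, $\mathcal Z$ is therefore the common zero set of a family of holomorphic functions. So it is an analytic subset of $\C\times\C^*$.

\subsection{Lower Gevrey order forces the graphs to coincide}

\begin{lemma}\label{lem:flat}
Let $(\alpha_0,G)$ be real. If $\Phi$ is $\gamma'$-Gevrey for some $0<\gamma'<1/3$, then $(-2iG,\ee^{i\alpha_0})\in\mathcal Z$.
\end{lemma}

\begin{proof}
Let $X=1/w$ and $y=(hw^2,A-1,J-J_0)$. In these variables \eqref{eq:LC} reads
\[
\dot X=-X^4f(X,y),\qquad\dot y=X^3g(X,y,t),
\]
where $f=2Aw/v$ and $g$ are holomorphic near $(X,y)=0$. We have $f(0)=2$, $g(0,0,t)=0$ and
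\[
D_yg=\Lambda+O(|X|+|y|),\qquad\Lambda(y_1,y_2,y_3)=(4y_1,y_1,0).
\]
The matrix $\Lambda$ is diagonalizable, with eigenvalues $4,0,0$.

We have $X=\frac x2\ee^{i(\alpha-\alpha_0)/2}$. Also, $y$ is a holomorphic function of $(x,p/x,\alpha,\Theta)$ that vanishes at $(0,1,\alpha_0,G)$. By Lemmas~\ref{lem:closure} and~\ref{lem:time}, $\Phi$ becomes a formal invariant graph $y=\Psi(X,t)=O(X)$, which is $\gamma'$-Gevrey uniformly for $t$ in a strip. Let $\Psi_{\le n}$ be its truncation at degree $n$, and put
\[
E_n=X^3g(X,\Psi_{\le n},t)+X^4f(X,\Psi_{\le n})\,\partial_X\Psi_{\le n}-\partial_t\Psi_{\le n}=O(X^{n+1}).
\]
In the rest of the proof, constants may depend on $\Psi$ but not on $n$ or $u_*$. Take $r_n=c_1n^{-\gamma'}$ with $c_1$ small. On the disc $|X|\le r_n$, the Gevrey bounds give $|\Psi_{\le n}|+|\partial_t\Psi_{\le n}|\lesssim|X|$ and $|\partial_X\Psi_{\le n}|\lesssim1$. By the Schwarz lemma, $|E_n|\lesssim(|X|/r_n)^{n+1}$ there.

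Choose $\eps$ with $\pi-2\eps>3\gamma'\pi$, and follow either solution of Lemma~\ref{lem:orbits} in regime (I). With $\lambda(s)=1+|s|/|u_*|$, we have
\[
|X|+|y|\lesssim(|u_*|\lambda)^{-1/3},\qquad X^3=\frac{1+o(1)}{6(u_*+s)} .
\]
Here $o(1)$ refers to $|u_*|\to\infty$, uniformly in $s$. Take $n=\lfloor c_2|u_*|^{1/(3\gamma')}\rfloor$, with $c_2$ so small that $|X|\le\ee^{-1}r_n\lambda^{-1/3}$. Then $|E_n|\lesssim\ee^{-n}\lambda^{-2}$ along the solution. The deviation $\mathsf d=y-\Psi_{\le n}(X,t)$ satisfies
\[
\dot{\mathsf d}=\frac{\Lambda+o(1)}{6(u_*+s)}\,\mathsf d+E_n,\qquad\mathsf d_*:=\sup_s\lambda^{1/3}|\mathsf d|<\infty .
\]
The matrices $\big((u_*+s)/(u_*+s')\big)^{\Lambda/6}$ are uniformly bounded for $|s'|\ge|s|$. Variation of constants from $s'=\pm\infty$ therefore gives
\[
\mathsf d_*\le o(1)\,\mathsf d_*+O(|u_*|\ee^{-n}).
\]

At $s=0$ the two solutions have the same $X$ and $t$. Hence, for some $c_3>0$,
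\[
|\Delta(u_*,t_*)|\lesssim\exp\big(-c_3|u_*|^{1/(3\gamma')}\big)
\]
for large $u_*$ in a sector of opening greater than $3\gamma'\pi$. By the Phragm\'en--Lindel\"of principle (Watson's lemma, see \cite{Bal}), $\Delta=0$.
\end{proof}

\subsection{The graphs do not always coincide}

\begin{lemma}\label{lem:mel}
For all large $J_0>0$, one has $(J_0,J_0^{-5/4})\notin\mathcal Z$.
\end{lemma}

\begin{proof}
Take $u_*=i$ in regime (II), and let $J_0\to\infty$. For fixed $s$, Lemma~\ref{lem:orbits} gives
\[
A,B\to1,\qquad v/J_0\to1,\qquad J_0^{1/2}w\to2(i+s)^{1/2}.
\]
So $\eta/w^2$ is of order $J_0^{-1/4}$, while $1/(\eta v^2)$ is of order $J_0^{-3/4}$. The leading term of $U$ is therefore $3\mu_2\eta^2\bar\rho^{\,2}/(vw^5)$, and the leading term of $\dot h$ is $U_w/r$. We obtain
\[
J_0\,\dot h\longrightarrow-\frac{15}{64}\,\mu_2\,\bar\rho(t_*+s)^2\,(i+s)^{-7/2}.
\]
Moreover $\varrho^3\varsigma^2=(1+|s|)^{3/2}\varsigma^{1/2}$ and $\varsigma\ge J_0$, so that $J_0|\dot h|\lesssim(1+|s|)^{-3/2}$.

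Write $\bar\rho^{\,2}=\sum\beta_k\ee^{ikt}$. Since $h\to0$ as $s\to\pm\infty$, dominated convergence gives
\begin{align*}
J_0\,\Delta(i,t_*)&\longrightarrow\frac{15}{64}\,\mu_2\int_{\R}\frac{\bar\rho(t_*+s)^2}{(i+s)^{7/2}}\,ds\\
&=\frac{15\pi\mu_2}{32\,i^{7/2}\,\Gamma(7/2)}\sum_{k\ge1}\beta_{-k}\,k^{5/2}\,\ee^{-k}\,\ee^{-ikt_*}.
\end{align*}
Suppose that $\beta_{-k}=0$ for all $k\ge1$. Then $\bar\rho^{\,2}$ would be the boundary value of a holomorphic function of $\ee^{it}$ in the unit disc. This is impossible, because its winding number about zero is $-2$. So the limit is nonzero for some $t_*$, and the lemma follows.
\end{proof}

By Lemma~\ref{lem:mel}, $\mathcal Z$ is a proper analytic subset of the connected manifold $\C\times\C^*$. Put
\[
\mathcal E=\{(\alpha_0,G)\text{ real}:(-2iG,\ee^{i\alpha_0})\in\mathcal Z\}.
\]
A holomorphic function of $(\alpha_0,G)$ that vanishes on an open set of real points vanishes identically. So $\mathcal E$ is a proper real analytic subset of the cylinder. Outside $\mathcal E$, the series $\Phi$ is $1/3$-Gevrey by \eqref{eq:upcm}, and it has no smaller order by Lemma~\ref{lem:flat}. This proves Theorem~\ref{thm:ell}.\qed

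\providecommand{\texorpdfstring}[2]{#1}
\end{document}
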